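# Sharp stability and equality cases in the Minkowski inequalities for filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutkosky and Sarkar proved the Minkowski inequalities for multiplicities of arbitrary filtrations. They characterized Minkowski equality for bounded $s$-filtrations of excellent local domains. We add explicit remainder terms to these inequalities, valid for all graded families on all Noetherian local rings. The constants and exponents are optimal, already for monomial ideals. We also determine the equality cases of each individual inequality $e(\mathcal I,\mathcal J,\mathbf K)^2\le e(\mathcal I,\mathcal I,\mathbf K)\,e(\mathcal J,\mathcal J,\mathbf K)$, with no finite generation hypothesis on any of the families.

## 1. Introduction

### 1.1. Setting

Let $(R,\mathfrak m)$ be a Noetherian local ring, $N$ a finitely generated module and $\mathfrak a$ an $\mathfrak m$-primary ideal. Fix an integer $s\ge0$ such that
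$$d:=\dim R-s\ge 2 .$$
A *family* is a sequence of ideals $\mathcal I=(I_n)$ with $I_0=R$, $I_mI_n\subset I_{m+n}$ and $\dim R/I_1\le s$. We identify an ideal $I$ with the family $(I^n)$, and write $\mathcal I\mathcal J=(I_nJ_n)$.

A *branch* is a $d$-dimensional complete local domain $S=\widehat{R_{\mathfrak p}}/\mathfrak P$, where $\dim R/\mathfrak p=s$, whose weight
$$w_S=e_{\mathfrak a}(R/\mathfrak p)\cdot \operatorname{length}\,(\widehat{N_{\mathfrak p}})_{\mathfrak P}$$
is positive. Branches are indexed by the pairs $(\mathfrak p,\mathfrak P)$. For a family $\mathcal I$, every $I_nS$ has finite colength, and $I_1S=S$ for all but finitely many branches. Put
$$e(\mathcal I_1,\dots,\mathcal I_d)=\sum_S w_S\,e_S(\mathcal I_1,\dots,\mathcal I_d),\qquad e_S(\mathcal I_1,\dots,\mathcal I_d)=\lim_{n\to\infty}\frac{e(I_{1,n}S,\dots,I_{d,n}S)}{n^d}. \tag{1.1}$$
A mixed multiplicity involving the unit ideal is $0$. The superscript $[i]$ means $i$-fold repetition, and $e(\mathcal I)=e(\mathcal I^{[d]})$.

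For $s=0$ this is the mixed multiplicity of [C26]. For filtrations of an analytically unramified ring it is $e_s(\mathfrak a,\mathcal I_1,\dots,\mathcal I_d;N)$ of [CS]. This follows from the associativity formulas [CS, Theorem 4.5] and [CSS, Theorem 6.8], and from fact (F3) below. The reader may keep in mind the case where $s=0$ and $N=R$ is a complete domain. Then $R$ is the only branch and has weight $1$.

For a branch $(S,\mathfrak n,\kappa)$, let $V_S$ be the set of maps $v:S\to[0,\infty]$ satisfying
$$v(0)=\infty,\quad v(1)=0,\quad v(xy)=v(x)+v(y),\quad v(x+y)\ge\min(v(x),v(y)),\quad v(\mathfrak n)=1 .$$
Here $v(I)=\min_{x\in I}v(x)$. The set $V_S$ is closed in $[0,\infty]^S$, hence compact. Put $v(\mathcal I)=\inf_{n\ge1} v(I_nS)/n$.

We call $v$ a *valuation* if it is finite on $S\setminus\{0\}$. Its volume is then
$$\operatorname{vol}(v)=\lim_{t\to\infty} d!\,t^{-d}\,\ell(S/\{x: v(x)\ge t\}).$$
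A valuation is *divisorial* if its residue field has transcendence degree $d-1$ over $\kappa$. Divisorial valuations have positive volume by Izumi's theorem; see [BLQ, §2].

### 1.2. Previous results

With $e_i=e(\mathcal I^{[d-i]},\mathcal J^{[i]})$, the Minkowski inequalities are
$$e_i^2\le e_{i-1}e_{i+1},\qquad e_i^d\le e_0^{d-i}e_d^i,\qquad e(\mathcal I\mathcal J)^{1/d}\le e(\mathcal I)^{1/d}+e(\mathcal J)^{1/d}. \tag{1.2}$$
They are due to Teissier [T1] and Rees–Sharp [RS] for $\mathfrak m$-primary ideals. They were extended to $\mathfrak m$-primary filtrations in [CSS] and to arbitrary filtrations in [CS]. Equality in the last inequality has been characterized in the following cases.

* Teissier [T2], Rees–Sharp [RS] and Katz [Ka] treated $\mathfrak m$-primary ideals.
* Cutkosky–Sarkar [CS, Theorem 7.6] treated bounded $s$-filtrations of excellent local domains. Their criterion, equality of the integral closures of suitable Veronese Rees algebras, fails for general filtrations.
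* Cutkosky [C21, Theorem 10.3] and Blum–Liu–Qi [BLQ, Corollary 1.5] treated $\mathfrak m$-primary filtrations of positive multiplicity on analytically irreducible domains.
* Cutkosky [C26, Theorem 1.16] treated $\mathfrak m$-primary families on any Noetherian local ring. Equality holds if and only if $e(\mathcal J)^{1/d}v(\mathcal I)=e(\mathcal I)^{1/d}v(\mathcal J)$ for all divisorial $v$.

These theorems give no estimate when equality nearly holds. For $d\ge3$ they also do not describe equality in a single inequality $e_i^2\le e_{i-1}e_{i+1}$, which is a strictly weaker condition (Example 7.1). We settle both questions.

### 1.3. New results

Suppose $A=e(\mathcal I)^{1/d}$ and $B=e(\mathcal J)^{1/d}$ are positive. We measure the failure of proportionality in two ways. First, with $x_+=\max(x,0)$, define $D(\mathcal I,\mathcal J)\ge 0$ by
$$D(\mathcal I,\mathcal J)^d=\sum_S w_S\ \sup_{v}\ \operatorname{vol}(v)\left(\frac{v(\mathcal I)}{A}-\frac{v(\mathcal J)}{B}\right)_+^{d},$$
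where $v$ runs over the valuations in $V_S$. Second, put
$$\gamma=1-e(\mathcal H)^{1/d}\in[0,1],\qquad\text{where } H_n=\sum_{pA+qB\ge n}I_pJ_q .$$
Thus $\mathcal H$ is generated by $\mathcal I$ and $\mathcal J$ after both are rescaled to multiplicity $1$. For ideals with $e(I)=e(J)$, we have $\gamma=1-(e(I+J)/e(I))^{1/d}$.

**Theorem A (sharp stability).** *Let $\alpha=\max\{D(\mathcal I,\mathcal J)^d,\gamma^2\}$ and $\beta=\max\{D(\mathcal J,\mathcal I)^d,\gamma^2\}$. Then, for $0<i<d$,*
$$e(\mathcal I^{[d-i]},\mathcal J^{[i]})\le A^{d-i}B^i\Big(1-\frac{d-i}{d}\,\alpha-\frac id\,\beta\Big), \tag{1.3}$$
*and*
$$e(\mathcal I\mathcal J)\le (A+B)^d-\alpha A\big((A+B)^{d-1}-A^{d-1}\big)-\beta B\big((A+B)^{d-1}-B^{d-1}\big). \tag{1.4}$$
*For every $d\ge 2$, the constants and the exponents $d$ and $2$ are optimal for monomial ideals in $\kappa[[x_1,\dots,x_d]]$, in the precise sense of Proposition 7.2.*

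If equality holds in the last inequality of (1.2), then (1.4) forces $D(\mathcal I,\mathcal J)=D(\mathcal J,\mathcal I)=0$. So Theorem A contains the hard direction of the criteria of [BLQ] and [C26]. To my knowledge it is new even for $\mathfrak m$-primary ideals in a power series ring.

Now fix $2\le k\le d$ and any tuple of families $\mathbf K=(\mathcal K_1,\dots,\mathcal K_{d-k})$. For each branch $S$ and each $\mathfrak n$-primary ideal $L\subset S$, Proposition 2.1 gives a unique Radon measure $\nu_L$ on $V_S$ such that
$$\int v(M)\,d\nu_L(v)=e_S(M,L^{[k-1]},\mathbf K)\quad\text{for all $\mathfrak n$-primary ideals } M .$$
We say that a property holds *$\mathbf K$-almost everywhere* if it holds $\nu_L$-almost everywhere for all $S$ and $L$. This notion depends only on $\mathbf K$.

**Theorem B (equality cases).** *For any families $\mathcal I,\mathcal J$, put $e_i=e(\mathcal I^{[k-i]},\mathcal J^{[i]},\mathbf K)$. The following are equivalent.*

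1. *$e((\mathcal I\mathcal J)^{[k]},\mathbf K)^{1/k}=e_0^{1/k}+e_k^{1/k}$.*
2. *$e_i^k=e_0^{k-i}e_k^i$ for some $i$ with $0<i<k$.*
3. *There are real numbers $a,b\ge0$, not both zero, with $a\,v(\mathcal I)=b\,v(\mathcal J)$ $\mathbf K$-almost everywhere.*

*If $\mathcal I\subset\mathcal J$, then $e_0=e_k$ if and only if $v(\mathcal I)=v(\mathcal J)$ $\mathbf K$-almost everywhere.*

For $k=2$, condition (2) is equality in the local Alexandrov–Fenchel inequality
$$e(\mathcal I,\mathcal J,\mathbf K)^2\le e(\mathcal I,\mathcal I,\mathbf K)\,e(\mathcal J,\mathcal J,\mathbf K).$$
Taking $\mathbf K=(\mathcal I^{[d-i-1]},\mathcal J^{[i-1]})$ gives the equality case of each individual inequality in [CS, Theorem 1.2(i)].

When $\mathbf K$ consists of ideals, the measures can be eliminated. For a valuation $v\in V_S$ and an ideal $K$, let $\kappa_v(K)$ be the field generated over $\kappa$ by the residues of the quotients $x/y$, where $x,y\in KS$ and $v(y)=v(KS)$. Call a divisorial valuation *$\mathbf K$-extreme* if, for each $\Lambda\subset\{1,\dots,d-k\}$, the compositum of the fields $\kappa_v(K_j)$, $j\in\Lambda$, has transcendence degree at least $|\Lambda|$ over $\kappa$.

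**Theorem C.** *If $\mathbf K=(K_1,\dots,K_{d-k})$ consists of ideals, then a property holds $\mathbf K$-almost everywhere if and only if it holds at every $\mathbf K$-extreme divisorial valuation of every branch.*

For $k=d$ every divisorial valuation is extreme. This case of Theorems B and C characterizes Minkowski equality for all the filtrations considered in [CS], without assuming that they are bounded or that $R$ is an excellent domain. The subcase $k=d$, $s=0$, $N=R$ is the known theorem [C26, Theorem 1.16].

**Sources of the ideas.** The measures we use extend Rees's degree functions. At a smooth complex point they are the Monge–Ampère measures of Boucksom–Favre–Jonsson [BFJ]. Section 3 is modelled on the comparison principle of Bedford–Taylor [BT] and the iterated estimates of Błocki [Bl]. Theorem A is a local counterpart of the stability theorems for convex bodies in [Di] and [FMP]. Theorems B and C are modelled on Schneider's conjectures [Sch, §7.6] on the Alexandrov–Fenchel inequality for convex bodies; see [SvH] and the recent preprint [AF]. None of the results mentioned in this paragraph is used in the proofs, apart from Rees's degree formula as stated in (F1).

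## 2. Mixed multiplicities of functions

We use three known facts.

**(F1) Intersection formulas** [CM, Theorem 5.2 and Corollary C]. Let $(S,\mathfrak n)$ be an excellent local domain of dimension $d$, and let $I_1,\dots,I_d$ have finite colength. Let $X$ be the normalized blowup of an $\mathfrak n$-primary ideal such that all $I_j\mathcal O_X$ are invertible. Let $E$ run over the integral components of the closed fibre, which have dimension $d-1$. Then
$$e(I_1,\dots,I_d)=\sum_E\operatorname{ord}_E(I_1)\,(I_2\mathcal O_X\cdots I_d\mathcal O_X\cdot E). \tag{2.1}$$
If $I$ is $\mathfrak n$-primary, $I\mathcal O_X$ is invertible and $0\ne y\in\mathfrak n$, then Rees's degree formula reads
$$e(I(S/yS))=\sum_E\operatorname{ord}_E(y)\,((I\mathcal O_X)^{d-1}\cdot E). \tag{2.2}$$
The cited statement of (2.2) uses the normalized blowup of $I$. The projection formula transfers it to $X$.

**(F2) The Teissier–Rees–Sharp inequality** [T1], [RS]. For $\mathfrak n$-primary ideals,
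$$e(I,J,K_3,\dots,K_d)^2\le e(I,I,K_3,\dots,K_d)\,e(J,J,K_3,\dots,K_d).$$
The case $d=2$ is [HS, Lemma 17.7.1]. The general case reduces to it by superficial elements [HS, Theorem 17.4.6].

**(F3) Volume equals multiplicity** [C14]; see also [C26, Theorems 1.1 and 1.2]. Let $(I_n)$ be a graded family of $\mathfrak n$-primary ideals in an analytically unramified local ring $(S,\mathfrak n)$ of dimension $c\ge1$. Then $\lim c!\,\ell(S/I_n)/n^c$ and $\lim e(I_n)/n^c$ exist and are equal.

Until the end of Section 4 we fix a branch $(S,\mathfrak n,\kappa)$ and write $V=V_S$ and $e=e_S$.

For an ideal $I\subset S$ of finite colength, $\varphi_I(v)=v(I)$ is a continuous real function on $V$. We have
$$\varphi_{IJ}=\varphi_I+\varphi_J,\qquad \varphi_{I+J}=\min(\varphi_I,\varphi_J),\qquad \varphi_{\mathfrak n}=1 .$$
Let $\mathcal C_0$ be the set of functions $\varphi_I/n$ with $n\ge 1$. Then $\mathcal C_0-\mathcal C_0$ is a $\mathbb Q$-vector lattice containing $1$. It separates points, since $v(x)=\lim_n v((x)+\mathfrak n^n)$. By the Stone–Weierstrass theorem it is dense in $C(V)$.

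Define
$$e(\varphi_{I_1}/n_1,\dots,\varphi_{I_d}/n_d)=\frac{e(I_1,\dots,I_d)}{n_1\cdots n_d}.$$
By (2.1) and symmetry, this is well defined on $\mathcal C_0^d$. It is additive and nondecreasing in each variable.

Let $\mathcal C$ be the set of pointwise limits of decreasing sequences in $\mathcal C_0$. It is a convex cone of bounded nonnegative Borel functions, closed under $\min$. If $\varphi_{j,n}\in\mathcal C_0$ decreases to $\varphi_j$, put
$$e(\varphi_1,\dots,\varphi_d)=\inf_{n_1,\dots,n_d}e(\varphi_{1,n_1},\dots,\varphi_{d,n_d}). \tag{2.3}$$
By monotonicity this is a limit, which may be taken simultaneously or one variable at a time.

To see that (2.3) is well defined and monotone, suppose $\psi_{j,m}\in\mathcal C_0$ decreases to $\psi_j\ge\varphi_j$. Fix $m$ and a rational $\varepsilon>0$. The open sets $\{\varphi_{j,n}<\psi_{j,m}+\varepsilon\}$ increase with $n$ and cover $V$. By compactness they equal $V$ for large $n$. So (2.3) is at most $e(\psi_{1,m}+\varepsilon,\dots,\psi_{d,m}+\varepsilon)$. Now let $\varepsilon\to0$ and then $m\to\infty$.

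The form (2.3) is additive and positively homogeneous in each variable. It therefore extends to a symmetric multilinear form on $\mathcal F=\mathcal C-\mathcal C$. The space $\mathcal F$ is a vector lattice, because $(\varphi-\psi)_+=\varphi-\min(\varphi,\psi)$. We write $f_-=(-f)_+$.

For a family $\mathcal I$, extended to $S$, put $\varphi_{\mathcal I}(v)=v(\mathcal I)$. If $n=qm+r$ with $0\le r<m$, then $I_n\supset I_m^qI_1^r$. Hence
$$\varphi_{\mathcal I}\le\frac{\varphi_{I_n}}n\le\frac{\varphi_{I_m}}m+\frac mn\,\varphi_{I_1}.$$
Thus $\varphi_{I_n}/n\to\varphi_{\mathcal I}$ pointwise, and $\varphi_{\mathcal I\mathcal J}=\varphi_{\mathcal I}+\varphi_{\mathcal J}$. The sequence $\varphi_{I_{n!}}/n!$ decreases, so $\varphi_{\mathcal I}\in\mathcal C$. The same inequalities and monotonicity show that the limit in (1.1) exists and equals $e(\varphi_{\mathcal I_1},\dots,\varphi_{\mathcal I_d})$. All of this applies equally to any graded family of ideals of finite colength in $S$.

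**Proposition 2.1.**

(a) *For $\omega_2,\dots,\omega_d\in\mathcal C$ there is a positive Radon measure $\mu_{\omega_2,\dots,\omega_d}$ on $V$ such that*
$$e(g,\omega_2,\dots,\omega_d)=\int g\,d\mu_{\omega_2,\dots,\omega_d}\quad\text{for all } g\in\mathcal F .$$
*It is determined by the integrals of the functions $\varphi_I$, and it is additive and positively homogeneous in each $\omega_j$.*

(b) *For $\Omega\in\mathcal C^{d-2}$, the bilinear form $e(\cdot,\cdot,\Omega)$ is positive semidefinite on $\mathcal F$.*

(c) *If $g,g'\in\mathcal F$ and $\min(g,g')=0$, then $e(g,g',\Omega)=0$ for all $\Omega\in\mathcal C^{d-2}$.*

*Proof.* (a) The functional $g\mapsto e(g,\omega_2,\dots,\omega_d)$ is positive on the dense subspace $\mathcal C_0-\mathcal C_0$, which contains $1$. So it is bounded there, and is represented by a unique Radon measure. The formula extends to $g\in\mathcal C$ by (2.3) and monotone convergence, and then to $\mathcal F$ by linearity. Additivity and homogeneity follow from uniqueness.

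(b) Fact (F2) passes to decreasing limits. For $\varphi,\psi\in\mathcal C$ it gives $2e(\varphi,\psi,\Omega)\le e(\varphi,\varphi,\Omega)+e(\psi,\psi,\Omega)$, that is, $e(\varphi-\psi,\varphi-\psi,\Omega)\ge0$.

(c) Write $g-g'=\varphi-\psi$ with $\varphi,\psi\in\mathcal C$, and let $\theta=\min(\varphi,\psi)$. Then $g=\varphi-\theta$ and $g'=\psi-\theta$. The identity $e(\varphi-\theta,\psi-\theta,\Omega)=0$ is preserved by scaling and by decreasing limits. So we may assume that $\varphi=\varphi_I$, $\psi=\varphi_J$ and $\Omega=(\varphi_{K_3},\dots,\varphi_{K_d})$.

Choose $X$ on which these ideals and $I+J$ become invertible. Write
$$I\mathcal O_X=(I+J)\mathcal O_X(-G),\qquad J\mathcal O_X=(I+J)\mathcal O_X(-G')$$
with effective Cartier divisors $G,G'$. Then $\mathcal O_X(-G)+\mathcal O_X(-G')=\mathcal O_X$, so $G$ and $G'$ are disjoint. By (2.1),
$$e(g,g',\Omega)=\sum_E\operatorname{ord}_E(G)\,(\mathcal O_X(-G')\cdot K_3\mathcal O_X\cdots K_d\mathcal O_X\cdot E).$$
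If $\operatorname{ord}_E(G)\neq0$, then $E$ misses $G'$, so $\mathcal O_X(-G')|_E$ is trivial. Hence every term vanishes. ∎

## 3. A Hardy-type inequality

In this section $\varphi,\psi,u\in\mathcal C$ and $\inf u>0$. Put $f=\varphi-\psi$ and $r=f_+/u$. The function $r$ is bounded and Borel.

**Lemma 3.1.** *For $\Omega\in\mathcal C^{d-2}$ and every integer $j\ge1$,*
$$\int r^ju\,d\mu_{\varphi,\Omega}-\int r^ju\,d\mu_{\psi,\Omega}\ \ge\ \int r^{j+1}u\,d\mu_{u,\Omega}.$$

*Proof.* Write $\mathcal E=e(\cdot,\cdot,\Omega)$ and $\sigma=\mu_{\varphi,\Omega}-\mu_{\psi,\Omega}$. For $t\ge0$ and $h>0$, consider the following elements of $\mathcal F$:
$$z=\min\big((f-tu)_+,\,hu\big),\qquad g=(f-(t+h)u)_+ .$$
They satisfy
$$f=tu+z+g-(f-tu)_-,\qquad \min\big(z,(f-tu)_-\big)=0,\qquad \min(hu-z,\,g)=0 .$$
By Proposition 2.1(c), $\mathcal E(z,(f-tu)_-)=0$ and $\mathcal E(z,g)=h\,\mathcal E(u,g)$. By Proposition 2.1(b), $\mathcal E(z,z)\ge0$. Hence
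$$\mathcal E(z,f)\ge t\,\mathcal E(z,u)+h\,\mathcal E(g,u).$$
After division by $h$, this says
$$\int \frac zh\,d\sigma\ \ge\ \int\Big(t\,\frac zh+g\Big)\,d\mu_{u,\Omega}.$$
As $h\to0$, we have $z/h\to u\,\mathbf 1_{\{r>t\}}$ and $g\to(f-tu)_+$, pointwise and boundedly. Dominated convergence gives
$$\int_{\{r>t\}}u\,d\sigma\ \ge\ \int_{\{r>t\}}ru\,d\mu_{u,\Omega}.$$
Multiply by $jt^{j-1}$, integrate over $t>0$, and apply Fubini's theorem. ∎

**Proposition 3.2.** *For $2\le k\le d$ and $T\in\mathcal C^{d-k}$,*
$$e(f_+,f_+,\varphi^{[k-2]},T)\ \ge\ \int\frac{f_+^{\,k}}{u^{k-1}}\,d\mu_{u^{[k-1]},T}.$$

*Proof.* For $2\le j\le k$ put
$$M_j=\int r^ju\,d\mu_{u^{[j-1]},\varphi^{[k-j]},T}.$$
By Proposition 2.1(c), the left side of the claimed inequality equals $e(f_+,f,\varphi^{[k-2]},T)$. Since $f_+=ru$, Lemma 3.1 with $j=1$ and $\Omega=(\varphi^{[k-2]},T)$ shows that this is at least $M_2$.

For $2\le j<k$, apply Lemma 3.1 with $\Omega=(u^{[j-1]},\varphi^{[k-j-1]},T)$. The integral against $\mu_{\psi,\Omega}$ is nonnegative, so $M_j\ge M_{j+1}$. Finally, $M_k$ is the right side of the claimed inequality. ∎

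## 4. The measure of a valuation

**Proposition 4.1.** *Let $v\in V$ be a valuation, and put $\mathfrak q_t=\{x\in S:v(x)\ge t\}$. Let $u\in\mathcal C$ be the function of the family $(\mathfrak q_n)$. Then $u(v)=1$ and $\mu_{u^{[d-1]}}=\operatorname{vol}(v)\,\delta_v$.*

*Proof.* Since $\mathfrak n^n\subset\mathfrak q_n$, we have $v(\mathfrak q_n)=n$, so $u(v)=1$. Let $L=(y_1,\dots,y_p)$ be $\mathfrak n$-primary and put $a=v(L)$. It suffices to prove that
$$e(\varphi_L,u^{[d-1]})=a\operatorname{vol}(v).$$

From $L^{\lceil n/a\rceil}\subset\mathfrak q_n$ we get $\varphi_L\ge au$. By monotonicity and (F3),
$$e(\varphi_L,u^{[d-1]})\ge a\,e(u^{[d]})=a\operatorname{vol}(v).$$

For the reverse inequality, let
$$S'=S[Z_1,\dots,Z_p]_{\mathfrak nS[Z]},\qquad y=\sum_i Z_iy_i .$$
The ring $S'$ is an excellent local domain of dimension $d$. Extension to $S'$ preserves colengths and mixed multiplicities. Extend $v$ to $S'$ by giving a polynomial the least value of its coefficients. The valuation ideals of this extension are the ideals $\mathfrak q_tS'$, and $v(y)=a$. Thus $(\mathfrak q_tS':y)=\mathfrak q_{t-a}S'$ for $t\ge a$, and
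$$\ell\big(S'/(\mathfrak q_tS'+yS')\big)=\ell(S/\mathfrak q_t)-\ell(S/\mathfrak q_{t-a}). \tag{4.1}$$

After inverting $y_i$, the equation $y=0$ eliminates $Z_i$. Since $L$ is $\mathfrak n$-primary, $S'/yS'$ is therefore reduced away from its closed point. So its nilradical has finite length. The ring $\bar S=(S'/yS')_{\rm red}$ is reduced and excellent, hence analytically unramified. It has dimension $d-1\ge1$.

Since $y\in LS'$, comparing (2.1) and (2.2) over $S'$ gives
$$e(L,\mathfrak q_n^{[d-1]})\le e\big(\mathfrak q_n(S'/yS')\big)=e(\mathfrak q_n\bar S).$$
Divide by $n^{d-1}$ and apply (F3) to $\bar S$. We obtain
$$e(\varphi_L,u^{[d-1]})\le \lambda:=\lim_{t\to\infty}(d-1)!\;t^{1-d}\,\ell(\bar S/\mathfrak q_t\bar S).$$
The limit may be taken over real $t$, because the length is monotone in $t$.

The length $\ell(\bar S/\mathfrak q_t\bar S)$ is at most the quantity in (4.1). Summing over $t=a,2a,\dots,ma$ gives
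$$\frac{\lambda\,a^{d-1}m^d}{d!}+o(m^d)\ \le\ \ell(S/\mathfrak q_{ma})=\frac{\operatorname{vol}(v)\,a^dm^d}{d!}+o(m^d).$$
Hence $\lambda\le a\operatorname{vol}(v)$. ∎

**Corollary 4.2.** *Let $\varphi,\psi\in\mathcal C$ and $f=\varphi-\psi$. For every valuation $v\in V$,*
$$\operatorname{vol}(v)\,f_+(v)^d\le e(f_+,f_+,\varphi^{[d-2]}).$$

*Proof.* Take $u$ as in Proposition 4.1, and let $\varepsilon>0$. By additivity,
$$\mu_{(u+\varepsilon)^{[d-1]}}\ge\mu_{u^{[d-1]}}=\operatorname{vol}(v)\,\delta_v .$$
Apply Proposition 3.2 with $k=d$ and with $u+\varepsilon$ in place of $u$. It gives
$$e(f_+,f_+,\varphi^{[d-2]})\ge\operatorname{vol}(v)\,f_+(v)^d\,(1+\varepsilon)^{1-d}.$$
Let $\varepsilon\to0$. ∎

## 5. Proof of the inequalities in Theorem A

We now consider all branches together. From here on, $\mathcal C$ denotes the cone of functions on $\bigsqcup_SV_S$ that lie in the cone of Section 2 on each branch and vanish on all but finitely many branches. We put $e=\sum_Sw_Se_S$. Monotonicity and parts (b) and (c) of Proposition 2.1 hold by summation.

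Fix $2\le k\le d$ and $T\in\mathcal C^{d-k}$, and write $\langle g_1,\dots,g_k\rangle=e(g_1,\dots,g_k,T)$. For $\varphi,\psi\in\mathcal C$ and $f=\varphi-\psi$, define the nonnegative numbers
$$c_i=\langle\varphi^{[k-i]},\psi^{[i]}\rangle,\qquad P=\langle f_+,f_+,\varphi^{[k-2]}\rangle,\qquad Q=\langle f_-,f_-,\psi^{[k-2]}\rangle .$$

**Lemma 5.1.** *For $0<i<k$,*
$$c_i\le\frac{k-i}{k}(c_0-P)+\frac ik(c_k-Q). \tag{5.1}$$

*Proof.* Put $\Omega_i=(\varphi^{[k-i-1]},\psi^{[i-1]})$. By multilinearity and Proposition 2.1(c),
$$c_{i-1}-2c_i+c_{i+1}=\langle f,f,\Omega_i\rangle=\langle f_+,f_+,\Omega_i\rangle+\langle f_-,f_-,\Omega_i\rangle .$$
Both terms on the right are nonnegative. The first equals $P$ when $i=1$, and the second equals $Q$ when $i=k-1$. Hence the sequence
$$c_0-P,\ c_1,\ \dots,\ c_{k-1},\ c_k-Q$$
is convex, also when $k=2$. Inequality (5.1) says that it lies below its chord. ∎

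Discard $P$ and $Q$ in (5.1), replace $\psi$ by $t\psi$, divide by $t^i$, and take the infimum over $t>0$. This recovers the familiar inequality
$$c_i\le c_0^{1-i/k}c_k^{i/k}. \tag{5.2}$$

*Proof of (1.3) and (1.4).* Take $k=d$, $\varphi=\varphi_{\mathcal I}/A$ and $\psi=\varphi_{\mathcal J}/B$. Then $c_0=c_d=1$. By (5.1), inequality (1.3) follows once we show $P\ge\alpha$ and $Q\ge\beta$. By symmetry it suffices to treat $P$.

Apply Corollary 4.2 on each branch, take the supremum over $v$, and sum with the weights $w_S$. This gives $P\ge D(\mathcal I,\mathcal J)^d$.

Next let $\theta=\min(\varphi,\psi)=\varphi-f_+$. If $pA+qB\ge n$, then
$$v(I_pJ_q)\ge pA\,\varphi(v)+qB\,\psi(v)\ge n\,\theta(v).$$
Also $H_n$ contains $I_{\lceil n/A\rceil}$ and $J_{\lceil n/B\rceil}$. Hence $\varphi_{\mathcal H}=\theta$, and $0\le\gamma\le1$ by monotonicity.

By (5.2) for the pair $(\varphi,\theta)$, we have $e(\theta,\varphi^{[d-1]})\le e(\mathcal H)^{1/d}=1-\gamma$. The Cauchy–Schwarz inequality for the semidefinite form $e(\cdot,\cdot,\varphi^{[d-2]})$ now gives
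$$\gamma\le 1-e(\theta,\varphi^{[d-1]})=e(f_+,\varphi,\varphi^{[d-2]})\le\sqrt{P\,c_0}=\sqrt P .$$
Thus $P\ge\alpha$, which proves (1.3).

For (1.4), insert (1.3) into $e(\mathcal I\mathcal J)=\sum_i\binom di e(\mathcal I^{[d-i]},\mathcal J^{[i]})$. Then use
$$\sum_{i=1}^{d-1}\binom di\frac{d-i}{d}A^{d-i}B^i=A\big((A+B)^{d-1}-A^{d-1}\big)$$
and the same identity with $A$ and $B$ exchanged. ∎

## 6. Proofs of Theorems B and C

Keep the notation of Section 5, with $T=(\varphi_{\mathcal K_1},\dots,\varphi_{\mathcal K_{d-k}})$. On each branch, $\nu_L=\mu_{\varphi_L^{[k-1]},T}$.

**Lemma 6.1.** *Let $\varphi,\psi\in\mathcal C$.*

(a) *If $P=Q=0$, then $\varphi=\psi$ $\mathbf K$-almost everywhere.*

(b) *If $\varphi=\psi$ $\mathbf K$-almost everywhere, then $\langle\varphi,\omega_2,\dots,\omega_k\rangle=\langle\psi,\omega_2,\dots,\omega_k\rangle$ for all $\omega_j\in\mathcal C$.*

*Proof.* (a) The contributions of each branch to $P$ and $Q$ are nonnegative, so they vanish. Apply Proposition 3.2 with $u=\varphi_L\ge1$ to the pairs $(\varphi,\psi)$ and $(\psi,\varphi)$. It shows that $f_+$ and $f_-$ vanish $\nu_L$-almost everywhere.

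(b) Fix a branch. By hypothesis, $e_S(|f|,\varphi_L^{[k-1]},T)=0$ for every $\mathfrak n$-primary ideal $L$. Given ideals $L_2,\dots,L_k$ of finite colength, take $L=\mathfrak nL_2\cdots L_k$ and expand. All terms are nonnegative, so
$$e_S(|f|,\varphi_{L_2},\dots,\varphi_{L_k},T)=0 .$$
The function $|f|$ is a difference of two elements of $\mathcal C$. By (2.3) we may therefore pass to decreasing limits, and we obtain $e_S(|f|,\omega_2,\dots,\omega_k,T)=0$. By Proposition 2.1(a), this implies $e_S(f,\omega_2,\dots,\omega_k,T)=0$. Now sum over the branches. ∎

*Proof of Theorem B.* (1)⇒(2). We have $e((\mathcal I\mathcal J)^{[k]},\mathbf K)=\sum_i\binom ki e_i$. So (1) forces equality in (5.2) for every $i$.

(2)⇒(3). Suppose first that $e_0=0$. The pair $(\varphi_{\mathcal I},0)$ has $P=e_0=0$ and $Q=0$. Lemma 6.1(a) gives (3) with $(a,b)=(1,0)$. The case $e_k=0$ is symmetric.

Otherwise take $\varphi=e_0^{-1/k}\varphi_{\mathcal I}$ and $\psi=e_k^{-1/k}\varphi_{\mathcal J}$. Then $c_0=c_i=c_k=1$, so (5.1) gives $P=Q=0$. Apply Lemma 6.1(a).

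(3)⇒(1). By symmetry we may assume that $\varphi_{\mathcal I}=c\,\varphi_{\mathcal J}$ $\mathbf K$-almost everywhere, with $c\ge0$. By Lemma 6.1(b), we may replace $\varphi_{\mathcal I}$ by $c\,\varphi_{\mathcal J}$ in one argument at a time. So $e_i=c^{k-i}e_k$, and both sides of (1) equal $(1+c)e_k^{1/k}$.

Finally, suppose $\mathcal I\subset\mathcal J$. Then $e_0\ge e_1\ge\dots\ge e_k$. If $e_0=e_k$, then (5.1) for the pair $(\varphi_{\mathcal I},\varphi_{\mathcal J})$ gives $P=Q=0$, and Lemma 6.1(a) applies. The converse follows from Lemma 6.1(b). ∎

*Proof of Theorem C.* We use the following criterion [CCLMZ, Theorem A]. Let $E$ be an integral projective variety of dimension $c$ over a field, and let $\pi_1,\dots,\pi_c$ be morphisms from $E$ to projective spaces. Then
$$(\pi_1^*\mathcal O(1)\cdots\pi_c^*\mathcal O(1)\cdot E)>0\iff \dim\,(\pi_j)_{j\in\Lambda}(E)\ge|\Lambda|\ \text{ for all }\Lambda\subset\{1,\dots,c\}.$$
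The cited theorem treats subvarieties of a product of projective spaces. We apply it to the image of $E$ and use the projection formula. If that image has dimension less than $c$, both conditions fail.

Fix a branch $S$ and an $\mathfrak n$-primary ideal $L$. Let $X$ be the normalized blowup of $LK_1\cdots K_{d-k}S$, and put $v_E=\operatorname{ord}_E/\operatorname{ord}_E(\mathfrak n)$. By (2.1),
$$\nu_L=\sum_E\operatorname{ord}_E(\mathfrak n)\,m_E\,\delta_{v_E},\qquad m_E=\big((L\mathcal O_X)^{k-1}\cdot K_1\mathcal O_X\cdots K_{d-k}\mathcal O_X\cdot E\big).$$
Let $K$ be one of the ideals $L,K_1,\dots,K_{d-k}$. Generators of $K$ define a morphism from $E$ to a projective space over $\kappa$. It pulls $\mathcal O(1)$ back to $K\mathcal O_X|_E$, and its image has function field $\kappa_{v_E}(K)$. The image under a product of such morphisms has the compositum of these fields as its function field. By the criterion, $m_E>0$ implies that $v_E$ is $\mathbf K$-extreme. So each $\nu_L$ is carried by finitely many extreme valuations.

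Conversely, let $v$ be $\mathbf K$-extreme. Choose nonzero $y_0,\dots,y_{d-1}\in\mathfrak n$ of equal value such that the residues of $y_1/y_0,\dots,y_{d-1}/y_0$ are algebraically independent over $\kappa$. Put $L=(y_0,\dots,y_{d-1})+\mathfrak n^m$ with $m\ge v(y_0)$, and form $X$ as above.

At the centre of $v$ on $X$, the element $y_0$ generates $L\mathcal O_X$. The residue field of the centre thus contains these $d-1$ independent residues. So the centre is the generic point of a component $E$. Since $\mathcal O_{X,E}$ is a discrete valuation ring, $v=v_E$.

The criterion holds for every subset of the morphisms that involves $L$, because $\kappa_v(L)$ has transcendence degree $d-1$. It holds for the other subsets because $v$ is extreme. Therefore $\nu_L(\{v\})>0$. ∎

## 7. Optimality

In this section $R=N=\kappa[[x_1,\dots,x_d]]$ and $s=0$. We write $\operatorname{ord}$ for the $\mathfrak m$-adic valuation, which has volume $1$.

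**Example 7.1.** For $m\ge2$, let $J=(x_1,x_2^m,\dots,x_d^m)$ and $M=\mathfrak m^m$. Then $\varphi_J\le\varphi_M=m$ and $e(J)=m^{d-1}$. Proposition 4.1 gives $e(J,M^{[d-1]})=m^{d-1}\operatorname{ord}(J)=m^{d-1}$. By monotonicity,
$$e(M^{[d-i]},J^{[i]})=m^{d-1}\quad(1\le i\le d),\qquad\text{while } e(M)=m^d. \tag{7.1}$$
So the pair $(M,J)$ satisfies $e_i^2=e_{i-1}e_{i+1}$ for $2\le i\le d-1$, but not for $i=1$.

Theorem C explains this. If $v(J)\neq v(M)$, then $v(x_1)<v(x_j^m)$ for all $j\ge2$, so $\kappa_v(J)=\kappa$. Such a valuation is not extreme for any tuple containing $J$.

For $0<i<d$, put $\varepsilon_i=1-e_i/(A^{d-i}B^i)$, and write $D=D(\mathcal I,\mathcal J)$. Inequality (1.3) gives
$$\varepsilon_i\ge\frac{d-i}{d}\,D^d\qquad\text{and}\qquad \varepsilon_i\ge\gamma^2 .$$

**Proposition 7.2.** *Consider pairs of $\mathfrak m$-primary monomial ideals. Over the pairs for which the denominator is nonzero,*
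$$\inf\frac{\varepsilon_i}{D^d}=\frac{d-i}{d},\qquad \inf\frac{\varepsilon_i}{\gamma^2}=1 .$$
*For any $c>0$, the inequality $\varepsilon_i\ge cD^p$ fails for some pair if $p<d$, and $\varepsilon_i\ge c\gamma^p$ fails for some pair if $p<2$.*

The examples below work for all $i$ at once. Since
$$(A+B)^d-e(\mathcal I\mathcal J)=\sum_{0<i<d}\binom diA^{d-i}B^i\varepsilon_i,$$
they prove the corresponding optimality statements for (1.4). The statements for $D(\mathcal J,\mathcal I)$ follow by symmetry.

*Proof.* The quantities $\varepsilon_i$, $D$ and $\gamma$ are unchanged when $\varphi_{\mathcal I}$ and $\varphi_{\mathcal J}$ are rescaled. So we may use positive rational combinations of functions of monomial ideals. Throughout, $t\in(0,1)$ is rational.

*The constant and exponent for $D$.* With $J$ and $M$ as in Example 7.1, take the pair $((1-t)\varphi_J+t\varphi_M,\ \varphi_J)$. By (7.1),
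$$e_0=m^{d-1}\big(1+(m-1)t^d\big),\qquad e_i=m^{d-1}\quad(i\ge1).$$
Hence, as $t\to0$,
$$\varepsilon_i=1-\big(1+(m-1)t^d\big)^{-(d-i)/d}\sim\frac{d-i}{d}(m-1)t^d .$$
Evaluating at $v=\operatorname{ord}$ gives
$$D\ \ge\ m^{-(d-1)/d}\left(\frac{1+(m-1)t}{(1+(m-1)t^d)^{1/d}}-1\right)\sim m^{-(d-1)/d}(m-1)\,t .$$
So $\varepsilon_i/D^p\to0$ when $0<p<d$. Moreover,
$$\limsup_{t\to0}\frac{\varepsilon_i}{D^d}\le\frac{d-i}{d}\Big(\frac m{m-1}\Big)^{d-1}.$$
Letting $m\to\infty$ gives the first infimum.

*The constant for $\gamma$.* Let $\xi$ and $\eta$ be the functions of the ideals $(x_1^m,x_2,x_3,\dots,x_d)$ and $(x_1,x_2^m,x_3,\dots,x_d)$. Both ideals have multiplicity $m$, and $\min(\xi,\eta)=1$. So $\gamma=1-m^{-1/d}$, which tends to $1$ as $m\to\infty$. Since $\varepsilon_i\le1$, this gives the second infimum.

*The exponent for $\gamma$.* Fix $m=2$, put $\rho=\xi+\eta$, and take
$$\varphi=\rho+t(\xi-\eta),\qquad \psi=\rho-t(\xi-\eta).$$
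Exchanging $x_1$ and $x_2$ shows that $e_0=e_d$ and $e(\xi-\eta,\rho^{[d-1]})=0$. Hence $e_i=e(\rho^{[d]})+O(t^2)$ for all $i$, and $\varepsilon_i=O(t^2)$.

On the other hand, $|\xi-\eta|=\rho-2$, so $\min(\varphi,\psi)=\rho-t(\rho-2)$. Therefore
$$\gamma=t\,\frac{e(\rho-2,\rho^{[d-1]})}{e(\rho^{[d]})}+O(t^2).$$
Every mixed multiplicity of $\xi$ and $\eta$ is at least $1$, and $e(\xi^{[d]})=2$. Thus $e(\rho^{[d]})>2^d$. By (5.2),
$$e(\rho-2,\rho^{[d-1]})\ge e(\rho^{[d]})-2\,e(\rho^{[d]})^{1-1/d}>0 .$$
So $\gamma$ is asymptotic to a positive multiple of $t$, and $\varepsilon_i/\gamma^p\to0$ when $p<2$. ∎

This completes the proof of Theorem A.
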